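\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The Hopf-Rinow problem in homogeneous spaces of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\N\subset\M$ be von Neumann algebras, and give the homogeneous space $U_\M/U_\N$ of their unitary groups the Finsler metric induced by the operator norm. Dur\'an, Mata-Lorenzo and Recht proved that its points can be joined by minimal geodesics when $\N$ is of compact type, that is, a product of matrix algebras. We prove that, for every inclusion, two points at distance less than $\pi/2$ are joined by a minimal geodesic, and we compute their distance. If $\N$ is not of compact type, then for each $\theta\in[\pi/2,\pi)$ existence fails at distance $\theta$ in a suitable $\M$. We then settle the global problem in two cases. If $\M=\B(\h)$ with $\h$ separable, any two points are joined by a minimal curve if and only if $\N=\N_0\oplus\B(\h_1)$ with $\N_0$ of compact type. In particular, this holds in the unitary orbit of a normal operator exactly when the operator is diagonalizable and has at most one eigenvalue of infinite multiplicity. If $\N\subset\M$ is a finite index inclusion of II$_1$ factors with separable predual, it holds if and only if $[\M:\N]\le 2$.
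\end{abstract}

\section{Introduction}

Let $\h$ be a complex Hilbert space, $\B(\h)$ the algebra of its bounded operators and $\|\ \|$ the operator norm. Let $1\in\N\subset\M\subset\B(\h)$ be von Neumann algebras, with unitary groups $U_\N\subset U_\M$. The object of this paper is the homogeneous space
$$
\PP=U_\M/U_\N .
$$
We write $[u]=uU_\N$, and the subscript $ah$ denotes the anti-hermitian part of an algebra. The quotient norm of $\M_{ah}/\N_{ah}$, translated by the action of $U_\M$, is a Finsler metric on $\PP$. These spaces are the \emph{generalized flags} of Dur\'an, Mata-Lorenzo and Recht \cite{dmr1}. They include Grassmann and flag manifolds, unitary orbits of operators and of representations, and the orbits of Jones projections. We say that \emph{the Hopf-Rinow theorem holds in $\PP$} if any two of its points are joined by a curve of minimal length.

In infinite dimension this property does not follow from completeness, even for Riemannian metrics \cite{grossman}, \cite{atkin}. Andruchow and Larotonda \cite{al} proved it for the Sato Grassmannian with the Schatten norms, by embedding the projections in the unitary group. For other homogeneous spaces of the Schatten unitary groups, the problem of joining given endpoints was proposed in \cite[Section 7]{alr}. Here we address it for the full unitary groups and the operator norm.

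For this metric the initial values problem was solved in \cite{dmr1}: every tangent vector has a lifting $z\in\M_{ah}$ of least norm, and $[e^{tz}]$ is minimal for $|t|\,\|z\|\le\pi/2$. See \cite{lar26} for recent results on this problem for other norms, in finite dimension. The endpoints problem was treated in \cite{dmr2}, where local and global Hopf-Rinow theorems are proved under the assumption that $\N$ is of \emph{compact type}. This means that $U_\N$ is strongly compact or, equivalently, that $\N$ is a product of matrix algebras.

Without this assumption, the results that we know of concern particular spaces. For the Grassmann manifold of $\B(\h)$, Brown \cite{brown}, after Porta and Recht \cite{pr}, showed that minimal curves exist at every distance other than $\pi/2$, and may fail to exist at that distance. There are Hopf-Rinow theorems for projections in finite factors \cite{and}, for isometries whose ranges have finite codimension \cite{arv}, and for pairs of projections with a fixed difference \cite{acr}. The local theorem of \cite{bv} is derived from \cite{dmr2}. For subfactors there are local results for the trace metric \cite{alsub}. As far as we know, for a general inclusion it was open whether even nearby points are joined by a minimal curve.

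Our main results, and the contents of the paper, are as follows. Section 2 fixes the notation for the distance $d$ of $\PP$, which takes values in $[0,\pi]$.

In Section 3 we remove the compactness assumption from the local theorem. For every inclusion, points at distance less than $\pi/2$ are joined by a minimal geodesic, and in that range
$$
d([1],[u])=\arcsin \dist(u,\N)
$$
(Theorem \ref{local}). The proof is short: the unitary part of a best approximant of $u$ in $\N$ is a closest point to $u$ in $U_\N$. We also give a criterion for existence at distance $\pi/2$.

In Section 4 we prove a global theorem, in which $\N$ may have a full corner of $\M$ as a summand (Theorem \ref{global}). The argument also settles the case of isometries of infinite codimension, which is not covered by \cite{arv}.

In Section 5 we determine all the von Neumann algebras $\N$ on a separable Hilbert space for which the Hopf-Rinow theorem holds in $U(\h)/U_\N$ (Theorem \ref{clasif}). They are the algebras $\N_0\oplus\B(\h_1)$ with $\N_0$ of compact type. We also prove a converse of the theorem of \cite{dmr2}: if $\N$ is not of compact type, then every distance in $[\pi/2,\pi)$ is exceptional in some ambient algebra (Theorem \ref{todas}).

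In Section 6 we consider finite index inclusions of II$_1$ factors with separable predual. We prove that the Hopf-Rinow theorem holds if and only if $[\M:\N]\le2$ (Theorem \ref{sub}).

\section{Metric structure of $\PP$}

For a unitary $w$, put
$$
\ell(w)=\max\{|\arg\zeta|:\zeta\in\sigma(w)\}=\sup_{\|\xi\|=1}\arccos\re\langle w\xi,\xi\rangle ,
$$
where $\arg$ takes values in $(-\pi,\pi]$. For $\theta\in[0,\pi]$ one has
\begin{equation}\label{real}
\ell(w)\le\theta\iff\re w\ge\cos\theta .
\end{equation}
The function $\ell$ is invariant under conjugation and under $w\mapsto w^*$, and $\|w-1\|=2\sin(\ell(w)/2)$. The triangle inequality in the unit sphere of $\h$ gives $\ell(vw)\le\ell(v)+\ell(w)$. By the Borel functional calculus, each $w\in U_\M$ equals $e^z$ for some $z\in\M_{ah}$ with $\|z\|=\ell(w)$. Therefore
$$
d([u],[v])=\inf_{b\in U_\N}\ell(u^*vb)
$$
is a $U_\M$-invariant distance on $\PP$. We abbreviate $d(u)=d([1],[u])$. This function is norm continuous, and $d(b_1ub_2)=d(u)$ for $b_1,b_2\in U_\N$.

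If $\Gamma$ is a piecewise $C^1$ curve in $U_\M$, the Finsler length of $\gamma=[\Gamma]$ is
$$
L(\gamma)=\int_0^1\dist(\Gamma^*\dot\Gamma,\N_{ah})\,dt .
$$
The next fact is known in greater generality \cite{lar19}.

\begin{lem}\label{rect}
The distance $d$ is the rectifiable distance given by $L$.
\end{lem}
\begin{proof}
For $y\in\N_{ah}$ and small $s>0$,
$$
d(\gamma(t),\gamma(t+s))\le\ell\bigl(\Gamma(t)^*\Gamma(t+s)e^{-sy}\bigr)=s\|\Gamma(t)^*\dot\Gamma(t)-y\|+o(s).
$$
Hence the derivative of the Lipschitz function $t\mapsto d(\gamma(0),\gamma(t))$ is bounded almost everywhere by the integrand of $L$, and $d(\gamma(0),\gamma(1))\le L(\gamma)$. Conversely, if $ub=e^z$ with $\|z\|=\ell(ub)$, the curve $[e^{tz}]$ joins $[1]$ to $[u]$ and has length at most $\ell(ub)$.
\end{proof}

A \emph{minimal curve} is a continuous curve whose length in the metric space $(\PP,d)$ equals the distance between its endpoints. By the lemma, this includes the piecewise smooth curves that minimize $L$. A \emph{minimal geodesic} is a curve $[ve^{tz}]$, $t\in[0,1]$, with $z\in\M_{ah}$ and $\|z\|=d(e^z)$. It is a minimal curve, and $\|z\|=\dist(z,\N_{ah})$, so that $z$ is a minimal lifting in the sense of \cite{dmr1}. By invariance, we may always assume that the first endpoint is $[1]$.

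\section{Minimal geodesics up to distance $\pi/2$}

The first part of the next lemma is a variant of the classical fact that the numerical range of an operator controls the spectrum of its unitary part (cf. \cite{berberian}). The second part uses Lyapunov's argument.

\begin{lem}\label{polar}
Let $w$ be a unitary and $h\ge0$.
\begin{enumerate}
\item If $\|1-wh\|\le s<1$, then $\ell(w)\le\arcsin s$.
\item If $h$ is injective and $\re(wh)\ge0$, then $\re w\ge0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\zeta\in\sigma(w)$, and choose unit vectors with $(w^*-\bar\zeta)\xi_n\to0$. Then $\langle wh\xi_n,\xi_n\rangle=\zeta\langle h\xi_n,\xi_n\rangle+o(1)$, so that $|1-t\zeta|\le s$ for some $t\ge0$. A ray from the origin meets the disc with center $1$ and radius $s$ only if its argument is at most $\arcsin s$ in modulus. This proves the first assertion.

For the second, let $q$ be the spectral projection of $w$ for $\{\re\zeta\le-\epsilon\}$, with $\epsilon>0$. Let $w_q$ and $h_q$ be the compressions to $q\h$. Since $w_qh_q+h_qw_q^*\ge0$, the function $t\mapsto e^{tw_q}h_qe^{tw_q^*}$ is nondecreasing. It tends to $0$ as $t\to+\infty$, so $h_q\le0$. Thus $hq=0$, and $q=0$.
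\end{proof}

\begin{teo}\label{local}
Let $\N\subset\M$ be any inclusion of von Neumann algebras. For every $u\in U_\M$,
$$
\dist(u,\N)=\sin\bigl(\min\{d(u),\pi/2\}\bigr).
$$
Any two points of $\PP$ at distance less than $\pi/2$ are joined by a minimal geodesic.
\end{teo}
\begin{proof}
Put $s=\dist(u,\N)\le1$. If $b\in U_\N$ and $\theta=\ell(ub)\le\pi/2$, then $|\zeta-\cos\theta|\le\sin\theta$ on $\sigma(ub)$. Hence $\|u-(\cos\theta)b^*\|\le\sin\theta$, and it follows that
\begin{equation}\label{una}
s\le\sin\bigl(\min\{d(u),\pi/2\}\bigr).
\end{equation}
If $s=1$, this is an equality and $d(u)\ge\pi/2$.

Suppose that $s<1$. The balls of $\N$ are weakly compact, so there is $c\in\N$ with $\|u^*-c\|=s$, that is, $\|1-uc\|=s$. Then $c$ is invertible, and $c=b|c|$ with $b\in U_\N$. Lemma \ref{polar}, with $w=ub$ and $h=|c|$, gives
$$
d(u)\le\ell(ub)\le\arcsin s .
$$
By (\ref{una}) both inequalities are equalities. If $ub=e^z$ with $\|z\|=\ell(ub)$, then $[e^{tz}]$ is a minimal geodesic from $[1]$ to $[u]$.
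\end{proof}

It follows that arbitrary minimal curves can be replaced by geodesics, at any distance.

\begin{coro}\label{equiv}
For $u\in U_\M$ the following are equivalent:
\begin{enumerate}
\item $[1]$ and $[u]$ are joined by a minimal curve;
\item there is $b\in U_\N$ with $\ell(ub)=d(u)$;
\item $[1]$ and $[u]$ are joined by a minimal geodesic.
\end{enumerate}
They hold if $d(u)=\pi$. If $d(u)=\pi/2$, they hold if and only if $\re(uc)\ge0$ for some $c\in\N$ which is injective and has dense range.
\end{coro}
\begin{proof}
The implications $2\Rightarrow3\Rightarrow1$ are clear. Given a minimal curve, choose consecutive points $[u_0]=[1],[u_1],\dots,[u_n]=[u]$ on it, each at distance less than $\pi/2$ from the previous one. These distances add up to $d(u)$. By Theorem \ref{local} we can choose the representatives one after the other, starting with $u_0=1$, so that $\ell(u_{j-1}^*u_j)=d([u_{j-1}],[u_j])$. Then $u_n\in[u]$ and $\ell(u_n)\le d(u)$, which proves $1\Rightarrow2$.

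If $d(u)=\pi$, take $b=1$. If $d(u)=\pi/2$, condition 2 says that $\re(ub)\ge0$ for some $b\in U_\N$. If $c$ is as in the statement, its polar part is such a unitary, by the second part of Lemma \ref{polar}.
\end{proof}

\begin{rem}\label{test}
We shall use the following test. Suppose that
\begin{enumerate}
\item[(a)] $d(u)\le\pi/2$, and
\item[(b)] there is no $b\in U_\N$ with $\re(ub)\ge0$.
\end{enumerate}
Then $d(u)=\pi/2$ by Theorem \ref{local}, and no minimal curve joins $[1]$ and $[u]$ by Corollary \ref{equiv}. By (\ref{real}), condition (a) holds if $\|\re(ub_n)\|\to0$ for some $b_n\in U_\N$.
\end{rem}

For projections, Theorem \ref{local} reduces to the familiar formula $d(p,q)=\arcsin\|p-q\|$. Here is the corresponding statement for representations. It should be compared with the estimate of Kadison and Ringrose for automorphisms \cite{kr}, and with the formula of Bhat and Mukherjee for the Bures distance \cite{bm}.

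\begin{coro}
Let $\pi_0,\pi_1$ be unital representations of a C$^*$-algebra $\mathcal A$ on $\h$, with $s=\frac12\|\pi_0-\pi_1\|_{cb}<1$. Then they are joined by a minimal geodesic in $U(\h)/U_{\pi_0(\mathcal A)'}$, the unitary orbit of $\pi_0$, and their distance is $\arcsin s$.
\end{coro}
\begin{proof}
For a representation $\pi$ and an operator $x$ one has the distance formula $\dist(x,\pi(\mathcal A)')=\frac12\|[x,\pi(\cdot)]\|_{cb}$ \cite{christensen}. Apply it to $\pi=\pi_0\oplus\pi_1$ and $x=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. The lower left corner $c$ of a best approximant satisfies $c\pi_0=\pi_1c$ and $\|1-c\|\le s$. Its unitary part $w$ also intertwines $\pi_0$ and $\pi_1$. Applying the formula to $w$ and $\pi_0$ gives $\dist(w,\pi_0(\mathcal A)')=s$, and Theorem \ref{local} completes the proof.
\end{proof}

\section{Global minimality}

We need a lemma on unitary extensions of partial isometries. It is Krein's extension theorem \cite{krein}, read through the Cayley transform, and it is close to the constrained dilation theorem of Choi and Li \cite{choili}. Krein's theorem was applied to the initial values problem in \cite{arv}. We give the proof in order to keep the extension inside $\M$.

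\begin{lem}\label{krein}
Let $q\in\M$ be a projection, $v\in\M$ with $v^*v=q$, and $0\le\theta<\pi$. If $\re(qv)\ge(\cos\theta)q$, then there is $w\in U_\M$ with $wq=v$ and $\ell(w)\le\theta$.
\end{lem}
\begin{proof}
One has $(q\pm v)^*(q\pm v)=2q\pm2\re(qv)$. Therefore $q+v$ is bounded below on $q\h$, and its range is closed, with projection $r\in\M$. Moreover
$$
\|(q-v)\xi\|\le\kappa\|(q+v)\xi\|,\qquad \kappa=\tan(\theta/2).
$$
Thus there is $h_0=h_0r\in\M$ with $h_0(q+v)=i(q-v)$ and $\|h_0\|\le\kappa$. Since $i(q+v)^*(q-v)=i(v^*q-qv)$ is selfadjoint, so is $a=rh_0$.

Put $c=(1-r)h_0$ and $\Delta=(\kappa^2r-a^2)^{1/2}$. Then $c^*c\le\Delta^2$, so $c=k\Delta$ for a contraction $k\in(1-r)\M r$. With respect to $r\h\oplus(1-r)\h$, define
$$
h=\begin{pmatrix}a&c^*\\ c&-kak^*\end{pmatrix}
=\begin{pmatrix}1&0\\0&k\end{pmatrix}\begin{pmatrix}a&\Delta\\ \Delta&-a\end{pmatrix}\begin{pmatrix}1&0\\0&k^*\end{pmatrix}\in\M .
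$$
The square of the middle factor is $\kappa^2$. Hence $h=h^*$, $\|h\|\le\kappa$ and $hr=h_0$. The last identity gives $(1-ih)(q+v)=2q$ and $(1+ih)(q+v)=2v$. The unitary $w=(1+ih)(1-ih)^{-1}$ therefore satisfies $wq=v$, and $\ell(w)=2\arctan\|h\|\le\theta$.
\end{proof}

\begin{teo}\label{global}
Let $q\in\M$ be a projection and $\N=\N_0\oplus(1-q)\M(1-q)$, where $\N_0\subset q\M q$ is of compact type and has unit $q$. Then any two points of $\PP$ are joined by a minimal geodesic.
\end{teo}
\begin{proof}
By Corollary \ref{equiv} we may assume that $\theta=d(u)<\pi$. Choose $b_n\in U_\N$ with $\ell(ub_n)\to\theta$. Compressing (\ref{real}), we get $\re(qub_nq)\ge(\cos\ell(ub_n))q$. Let $b_0$ be a strong cluster point of $b_nq$ in the compact group $U_{\N_0}$. Then $v=ub_0$ satisfies the hypotheses of Lemma \ref{krein}. Let $w$ be the unitary obtained there, and put $b=u^*w$. Since $bq=b_0$, the unitary $b$ maps $q\h$ onto itself. Hence it commutes with $q$ and belongs to $U_\N$. Finally, $\ell(ub)\le\theta$.
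\end{proof}

For $q=1$ this is the theorem of \cite{dmr2}. The lemma also applies to the space of isometries, where the length of a curve is $\int\|\dot V\|\,dt$.

\begin{coro}
Let $V_0,V_1:\K\to\h$ be isometries whose ranges have the same codimension, finite or not. Then they are joined by a curve $e^{tz}V_0$, $z\in\B(\h)_{ah}$, which has minimal length among the piecewise smooth curves of isometries. Its length is $\theta=2\arcsin(\|V_0-V_1\|/2)$.
\end{coro}
\begin{proof}
The least point of the spectrum of $\re(V_0^*V_1)$ is $\cos\theta$. Evaluating a curve of isometries at unit vectors gives curves in the sphere of $\h$, so every curve from $V_0$ to $V_1$ has length at least $\theta$. It remains to find a unitary $w$ with $wV_0=V_1$ and $\ell(w)\le\theta$. If $\theta<\pi$, use Lemma \ref{krein} with $q=V_0V_0^*$ and $v=V_1V_0^*$. If $\theta=\pi$, any unitary with $wV_0=V_1$ will do.
\end{proof}

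\section{Homogeneous spaces of $U(\h)$}

The obstructions below come from operators which are approximately equivalent, but not equivalent. We produce them by a standard product type construction. A \emph{symmetry} is a selfadjoint unitary.

\begin{lem}\label{spin}
Let $\N\subset\B(\K)$ be a von Neumann algebra which is not of compact type. There exist symmetries $\sigma_n\in\N$ and a selfadjoint diagonalizable operator $a\in\B(\K)$ with $\|a\|=\frac12$, such that
$$
\|\sigma_na\sigma_n+a\|\to0,
$$
$\frac12$ is an eigenvalue of $a$, and $-\frac12$ is not.
\end{lem}
\begin{proof}
Either $\N$ has a summand without minimal projections, or it has a summand of type I$_\infty$. In both cases some nonzero corner $p\N p$ contains a diffuse abelian von Neumann algebra with unit $p$. Fix a unit vector $\xi\in p\K$. Its state is non-atomic on that algebra. By successive halving we find in it symmetries $X_1,X_2,\dots$ which are independent and of mean zero. Extend them by the identity on $(1-p)\K$.

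The vectors $\xi_F=\prod_{k\in F}X_k\xi$, for finite $F\subset\{1,2,\dots\}$, are orthonormal, and each $X_k$ permutes them. Put
$$
a\xi_F=\Bigl(\sum_{k\notin F}3^{-k}-\sum_{k\in F}3^{-k}\Bigr)\xi_F ,
$$
and $a=0$ on the orthogonal complement of these vectors. The assertions on the eigenvalues are clear. For $\sigma_n=X_1\cdots X_n$ one has $\|\sigma_na\sigma_n+a\|\le2\sum_{k>n}3^{-k}$.
\end{proof}

In particular, the unitary $x=e^{ia}$ satisfies $\sigma_nx\sigma_n\to x^*$ in norm, but it is not unitarily equivalent to $x^*$. For a contraction $T$ we write $D_T=(1-T^*T)^{1/2}$, and we recall that $TD_T=D_{T^*}T$.

\begin{teo}\label{clasif}
Let $\h$ be separable and $\N\subset\B(\h)$ a von Neumann algebra. The Hopf-Rinow theorem holds in $U(\h)/U_\N$ if and only if
$$
\h=\h_0\oplus\h_1,\qquad\N=\N_0\oplus\B(\h_1),
$$
with $\N_0\subset\B(\h_0)$ of compact type (either summand may be zero). In all other cases there are two points at distance $\pi/2$ which are not joined by any minimal curve.
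\end{teo}
\begin{proof}
Sufficiency is Theorem \ref{global}. Suppose that $\N$ is not of this form. We look for a unitary $u$ satisfying (a) and (b) of Remark \ref{test}. It is enough to do so on the range of a central projection of $\N$, and to extend $u$ by the identity.

If the center of $\N$ is atomic, then $\N$ is a product of factors. Either one of them is infinite dimensional with nontrivial commutant on its subspace, or at least two of them are infinite dimensional with trivial commutant. So there are three cases to consider.

\medskip
\noindent\emph{Case 1: $\N=\B(\K)\oplus\B(\K)$ on $\K\oplus\K$, with $\dim\K=\infty$.} This is the Grassmann manifold, where the result is due to Brown \cite{brown}. We include an argument. For a contraction $T$, consider the unitary
$$
J(T)=\begin{pmatrix}T&-D_{T^*}\\ D_T&T^*\end{pmatrix}.
$$
Let $k$ be a compact, positive, injective contraction. Let $s$ be the unilateral shift, and let $s_n$ be unitaries converging strongly to $s$. Then $s_nk\to sk$ in norm, so $u=J(sk)$ is the norm limit of
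$$
J(s_nk)=(s_n\oplus1)J(k)(1\oplus s_n^*).
$$
Since $\re J(k)\ge0$, we get $d(u)\le\pi/2$. If $\re(u(b_1\oplus b_2))\ge0$, then $\re(skb_1)\ge0$, and so $skb_1$ has the same kernel as its adjoint. This is impossible, because $skb_1$ is injective and its range is not dense.

\medskip
\noindent\emph{Case 2: the center of $\N$ is diffuse.} By multiplicity theory, after cutting by a central projection we may assume that the center is $L^\infty[0,1]\otimes1$ on $L^2[0,1]\otimes\h'$. Divide the interval in four equal parts. Then $\h=\K^4$, and the center is $\mathcal D\oplus\mathcal D\oplus\mathcal D\oplus\mathcal D$ with $\mathcal D\subset\B(\K)$ diffuse. Every $b\in\N$ has the form $\diag(b_1,b_2,b_3,b_4)$. Apply Lemma \ref{spin} to $\mathcal D$, and put
$$
v_\pm=\begin{pmatrix}\cos(\frac12\pm a)&-\sin(\frac12\pm a)\\ \sin(\frac12\pm a)&\cos(\frac12\pm a)\end{pmatrix},\qquad
u=\begin{pmatrix}0&v_-\\-v_+^*&0\end{pmatrix}.
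$$
For $b\in U_\N$, the $2\times2$ block matrix $2\re(ub)$ has zero diagonal, and its upper right entry is
$$
v_-\diag(b_3,b_4)-\diag(b_1^*,b_2^*)\,v_+ .
$$
For $b=\diag(\sigma_n,\sigma_n,\sigma_n,\sigma_n)$ this tends to $0$, which gives (a). If $\re(ub)\ge0$, this entry must vanish. In particular
$$
\sin(\tfrac12-a)\,b_3=b_2^*\sin(\tfrac12+a).
$$
The right hand side is injective and the left hand side is not. This gives (b).

\medskip
\noindent\emph{Case 3: $\N$ is an infinite dimensional factor and $\N'\ne\C$.} The factor $\N'$ contains two orthogonal, equivalent, nonzero projections. Also $\N\simeq\N_1\otimes M_2$ for an infinite dimensional factor $\N_1$. Hence $\h$ is the sum of two $\N$-invariant subspaces,
$$
\h=(\K\otimes\C^2\otimes\C^2)\oplus\h',
$$
and $\N$ acts on the first as $\N_1\otimes M_2\otimes1$, with $\N_1\subset\B(\K)$.

Let $s_0=1,s_1,s_2,s_3$ be the Pauli matrices. Add the indices as in the Klein group, so that $i+i=0$ and $1+2=3$. Then $s_is_j$ is a scalar multiple of $s_{i+j}$. Use in $\C^2\otimes\C^2$ the orthonormal basis $\eta_j=(s_j\otimes1)\eta_0$, where $\eta_0=(e_1\otimes e_1+e_2\otimes e_2)/\sqrt2$. In this basis, $b=\sum_kb_k\otimes s_k\otimes1$ is the $4\times4$ matrix with entries $\epsilon_{ij}b_{i+j}$, where
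$$
\epsilon_{ij}=\tfrac12Tr(s_is_{i+j}s_j),\qquad|\epsilon_{ij}|=1,\quad\epsilon_{ii}=1,\quad\epsilon_{ji}=\bar\epsilon_{ij}.
$$
Apply Lemma \ref{spin} to $\N_1$, and put $x=e^{ia}$. Let $u$ be the identity on $\h'$, and on the first subspace let
$$
u=\diag(x_0,x_1,x_2,x_3)=\diag(1,-1,x,x^*).
$$
Since $\sigma_nx_j\sigma_n\to x_j^*$ for every $j$, we have $\re(iu\sigma_n)\to0$. This gives (a).

Suppose that $\re(ub)\ge0$ with $b\in U_\N$. The entries of $2\re(ub)$ on the first subspace are
$$
\epsilon_{ij}\,(x_ib_{i+j}+b_{i+j}^*x_j^*).
$$
The entries $(0,0)$ and $(1,1)$ show that $b_0^*=-b_0$. Let $\xi$ be an eigenvector of $x$, with eigenvalue $\zeta$. As $\langle b_0\xi,\xi\rangle$ is imaginary, the numbers
$$
\langle xb_0\xi,\xi\rangle=\zeta\langle b_0\xi,\xi\rangle\quad\text{and}\quad\langle x^*b_0\xi,\xi\rangle=\bar\zeta\langle b_0\xi,\xi\rangle
$$
have opposite real parts. Since $x$ is diagonalizable, the positive operators $\re(xb_0)$ and $\re(x^*b_0)$ are both zero. Thus our positive matrix has zero diagonal, and all its entries vanish.

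The entries $(0,1)$ and $(2,3)$ give $b_1=b_1^*$ and $xb_1=-b_1x$. The spectra of $x$ and $-x$ are disjoint, so $b_1=0$. Adding the relations $(0,2)$ and $(1,3)$ gives $b_2^*(x+x^*)=0$. Adding $(0,3)$ and $(1,2)$ gives $b_3^*(x+x^*)=0$. As $x+x^*$ is invertible, $b_2=b_3=0$. Therefore $b_0$ is unitary, and the entry $(2,2)$ says that $xb_0=b_0x^*$. This contradicts the choice of $a$, and proves (b).
\end{proof}

\begin{coro}
Let $\h$ be separable. The Hopf-Rinow theorem holds in the unitary orbit of a normal operator $T$ if and only if $T$ is diagonalizable and has at most one eigenvalue of infinite multiplicity. It holds in the unitary orbit of every compact operator.
\end{coro}
\begin{proof}
The orbit is $U(\h)/U_\N$ with $\N=\{T,T^*\}'$. If $T$ is normal, the center of $\N$ is the von Neumann algebra generated by $T$. It is atomic exactly when $T$ is diagonalizable, and then $\N=\prod_\zeta\B(\ker(T-\zeta))$. If $T$ is compact, the nondegenerate part of $C^*(T)$ is a sum of irreducible representations of finite multiplicity. Hence $\N=\N_0\oplus\B(\ker T\cap\ker T^*)$ with $\N_0$ of compact type.
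\end{proof}

In the Grassmann manifold the only exceptional distance is $\pi/2$. This is not so in general.

\begin{teo}\label{todas}
Let $\N\subset\B(\h)$ be a von Neumann algebra which is not of compact type, and let $\pi/2\le\theta<\pi$. For some integer $m$, the space $U(\h\otimes\C^m)/U_{\N\otimes1}$ contains two points at distance $\theta$ which are not joined by any minimal curve.
\end{teo}
\begin{proof}
For $\omega$ in the unit circle $\mathbb T$, the set $\{\zeta\in\mathbb T:|\arg(\omega\zeta)|>\theta\}$ is an open arc of length $2(\pi-\theta)\le\pi$. Choose $\omega_1,\dots,\omega_r$ so that the union of the corresponding arcs is $\mathbb T\setminus\{i,-i\}$. The continuous function $F(\zeta)=\max_j|\arg(\omega_j\zeta)|$ then has minimum $\theta$, attained only at $\pm i$.

Take $x=e^{ia}$ and $\sigma_n$ from Lemma \ref{spin}, $m=2r$ and $u=\bigoplus_j(\omega_j1\oplus\omega_jx)$. For $b\in U_\N$,
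$$
\ell(u(b\otimes1))=\max\{F(\zeta):\zeta\in\sigma(b)\cup\sigma(xb)\}\ge\theta .
$$
For $b=i\sigma_n$ we have $\re b=0$ and $\re(xb)\to0$. Hence $d(u)=\theta$. If the infimum were attained at $b$, both $b$ and $xb$ would be anti-hermitian. Then $xb=bx^*$, which is impossible. The conclusion follows from Corollary \ref{equiv}.
\end{proof}

\begin{rem}
Together with Theorem \ref{global}, this shows that the Hopf-Rinow theorem holds in $U_\M/U_\N$ for every $\M\supset\N$ if and only if $\N$ is of compact type. It also shows that the distances at which minimal curves exist for every inclusion are exactly those in $[0,\pi/2)\cup\{\pi\}$.
\end{rem}

\section{Subfactors}

In this section $\N\subset\M$ are II$_1$ factors with finite Jones index $[\M:\N]=\lambda^{-1}$ \cite{jones}. We denote by $\tau$ the normalized trace and by $E:\M\to\N$ the trace preserving conditional expectation. Recall that the only values of the index below $(3+\sqrt5)/2$ are $1$ and $2$. For index $2$, the embedding of the Grassmann manifold in the unitary group used in \cite{pr} and \cite{al} has a direct analogue.

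\begin{prop}\label{dos}
If $[\M:\N]=2$, any two points of $\PP$ are joined by a minimal geodesic.
\end{prop}
\begin{proof}
By Goldman's theorem \cite{goldman}, \cite{jones}, $\M=\N\oplus\N s$ for a symmetry $s$ which normalizes $\N$ and satisfies $E(s)=0$. Hence $\Theta=2E-id$ is an automorphism of period $2$ with fixed algebra $\N$. Given $u\in U_\M$, the unitary $v=u\Theta(u)^*$ depends only on $[u]$. Therefore $\ell(v)\le2d(u)$.

Since $\Theta(v)=v^*$, the projection $p$ onto $\ker(v+1)$ lies in $\N$. If $p\ne0$, the inclusion $p\N p\subset p\M p$ has index $2$, so there is a symmetry $s_p$ of $p\M p$ with $\Theta(s_p)=-s_p$. If $p=0$, put $s_p=0$. Let $\phi(e^{it})=it$ for $|t|<\pi$, and $\phi(-1)=0$. Then
$$
z=\tfrac12(\phi(v)+i\pi s_p)
$$
satisfies $\Theta(z)=-z$, $e^{2z}=v$ and $\|z\|=\ell(v)/2\le d(u)$. The identity $e^z\Theta(e^z)^*=u\Theta(u)^*$ shows that $u^*e^z$ is fixed by $\Theta$. Thus $[e^z]=[u]$.
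\end{proof}

Assume from now on that $\lambda<1/2$. Two steps of the downward basic construction \cite{jones}, \cite{pp} give a II$_1$ subfactor $\Q\subset\N$ and projections $e\in\Q'\cap\M$, $f\in\Q'\cap\N$ such that
$$
E(e)=\lambda,\qquad\tau(f)=\lambda,\qquad efe=\lambda e,\qquad fef=\lambda f .
$$
The elements
$$
e_{11}=f,\qquad e_{21}=e_{12}^*=\frac{(1-f)ef}{\sqrt{\lambda-\lambda^2}},\qquad e_{22}=\frac{(1-f)e(1-f)}{1-\lambda}
$$
are matrix units. Together with $g=1-e_{11}-e_{22}$, they span an algebra $\mathcal C\simeq M_2\oplus\C$ which commutes with $\Q$. Since $\Q$ is a factor, $\tau$ is a product trace on $\Q\otimes\mathcal C$. Put $\alpha=\lambda/(1-\lambda)$ and $\beta=1-\alpha$. Both numbers are positive, because $\lambda<1/2$, and
\begin{equation}\label{esp}
E(e_{21})=0,\qquad E(e_{22})=\alpha(1-f),\qquad E(g)=\beta(1-f).
\end{equation}

For $T\in\Q$ with $\|T\|<1$ define
$$
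x_T=-T^*e_{11}+D_Te_{12}+D_{T^*}e_{21}+Te_{22}+g,
$$
$$
y_T=x_TE(x_T)^*,\qquad h_T=\im(y_T^2).
$$
Then $x_T$ is unitary and $x_{T^*}=x_T^*$. Hence $y_{T^*}=x_T^*y_T^*x_T$, and
\begin{equation}\label{dual}
h_{T^*}=-x_T^*h_Tx_T .
\end{equation}
We call $T$ \emph{admissible} if $\|T\|<1$ and $T=RAR^{-1}$, with $R,A\in\Q$ invertible and $A\le0$.

\begin{lem}\label{rigido}
Let $T$ be admissible. If $\re(x_Tb)\ge0$ for some $b\in U_\N$, then $h_T$ and $-h_T$ are unitarily equivalent in $\M$.
\end{lem}
\begin{proof}
Write $x=x_T$ and $\rho=(RR^*)^{-1}$. The elements $\rho T=(R^{-1})^*AR^{-1}$ and $T\rho^{-1}=RAR^*$ are negative and invertible. Therefore $\kappa=-\frac\alpha\beta(\rho T+T\rho^{-1})$ is positive and invertible. Consider
$$
\Omega=\rho e_{22}+x\rho^{-1}e_{22}x^*+\kappa g\ge0 .
$$
If $\Omega\xi=0$, then $e_{22}\xi=g\xi=0$ and $0=e_{22}x^*\xi=D_Te_{21}\xi$, so that $\xi=0$. Thus $\Omega$ is injective. Moreover
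$$
\Omega x=\rho(D_{T^*}e_{21}+Te_{22})+(D_Te_{12}+Te_{22})\rho^{-1}+\kappa g,
$$
and (\ref{esp}) gives
$$
E(\Omega x)=\bigl(\alpha(\rho T+T\rho^{-1})+\beta\kappa\bigr)(1-f)=0 .
$$
For $w=xb$ it follows that $\tau(\Omega\re w)=\re\tau(E(\Omega x)b)=0$. As $\re w\ge0$ and $\Omega$ is injective, $\re w=0$.

Both $w$ and $E(w)$ are now anti-hermitian, and $y_T=wE(w)^*$. Hence
$$
w^*y_Tw=E(w)^*w=E(w)w^*=y_T^*,
$$
and $w^*h_Tw=-h_T$.
\end{proof}

\begin{lem}\label{traza}
If $T$ is admissible, then $\tau(h_T)=2\alpha\beta\,\im\tau(T^2T^*)$.
\end{lem}
\begin{proof}
Put $S=\alpha T^*+\beta$. By (\ref{esp}), $E(x_T)^*=-Te_{11}+S(e_{22}+g)$, so that
\begin{equation}\label{ye}
y_T=T^*Te_{11}+D_TSe_{12}-TD_Te_{21}+TSe_{22}+Sg .
\end{equation}
Therefore
$$
\tau(y_T^2)=\lambda\,\tau\bigl((T^*T)^2+(TS)^2-2ST(1-T^*T)\bigr)+(1-2\lambda)\tau(S^2).
$$
Since $T$ is similar to a selfadjoint element, $\tau(T)$, $\tau(T^2)$ and $\tau(S^2)$ are real. The only other terms which may be non-real are $2\alpha\beta\,\tau(T^2T^*)$, coming from $(TS)^2$, and $2\beta\,\tau(T^2T^*)$, coming from $-2ST(1-T^*T)$. Finally, $\lambda(1+\alpha)=\alpha$.
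\end{proof}

\begin{teo}\label{sub}
Let $\N\subset\M$ be a finite index inclusion of II$_1$ factors with separable predual. The Hopf-Rinow theorem holds in $U_\M/U_\N$ if and only if $[\M:\N]\le2$. If $[\M:\N]>2$, there are two points at distance $\pi/2$ which are not joined by any minimal curve.
\end{teo}
\begin{proof}
Index $1$ is trivial, and index $2$ is Proposition \ref{dos}. Let $\lambda<1/2$. The II$_1$ factor $\Q$ contains a unital copy of $M_2\otimes M_3\otimes\bigotimes_{k\ge1}M_2$. Denote by $p_1,p_2$ the diagonal matrix units of the first tensor factor, and by $\chi$ the symmetry which exchanges them. Let $X_k,Z_k$ be anticommuting symmetries in the $k$-th factor of the infinite product.

\medskip
\noindent\emph{Step 1: an asymmetric family.} Consider
$$
T_0=-\begin{pmatrix}1&1&i\\0&2&1\\0&0&3\end{pmatrix}\in M_3 .
$$
This matrix has distinct negative eigenvalues, $\|T_0\|<5$ and $\im\tau(T_0^2T_0^*)=1/3$. Thus $tT_0$ is admissible for $0<t<1/5$. By (\ref{ye}), $h(t)=h_{tT_0}$ is a real analytic family of selfadjoint elements of the finite dimensional algebra $M_3\otimes\mathcal C$. By Lemma \ref{traza}, $\tau(h(t))=\frac23\alpha\beta t^3$.

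By Rellich's theorem \cite[Chapter II, \S6]{kato}, we can write
$$
h(t)=\sum_j\mu_j(t)P_j^+(t),\qquad-h(t)=\sum_j\mu_j(t)P_j^-(t).
$$
Here the $\mu_j$ are finitely many distinct real analytic functions. For each sign, the $P_j^\pm(t)$ are analytic projections of $M_3\otimes\mathcal C$, possibly zero, with sum $1$. Their traces $m_j^\pm$ do not depend on $t$. The function
$$
2\tau(h(t))=\sum_j(m_j^+-m_j^-)\mu_j(t)
$$
is not constant. So we may assume that $\mu_1$ is not constant and that $m_1^+\ne m_1^-$. By analyticity there is an interval $I=[t_0-\epsilon,t_0+\epsilon]\subset(0,1/5)$ on which $\mu_1$ is injective, and such that $\mu_1(I)\cap\mu_j(I)=\emptyset$ for all $j\ne1$.

\medskip
\noindent\emph{Step 2: two disjoint parameters.} For $\omega\in\{1,-1\}^{\mathbb N}$ let
$$
V_\omega=\{v\in\M:Z_kvZ_k=\omega_kv\ \text{ for all }k\}.
$$
These subspaces are pairwise orthogonal in $L^2(\M,\tau)$, which is separable. Hence we can fix $\omega$ with $V_\omega=0$. Put
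$$
a=t_0+\epsilon\sum_k3^{-k}Z_k,\qquad a'=t_0+\epsilon\sum_k3^{-k}\omega_kZ_k .
$$
Their spectra lie in $I$. A number $\sum_k\pm3^{-k}$ determines its signs continuously. So for each $k$ there is a continuous function $\phi_k$ with $\phi_k(a)=Z_k$ and $\phi_k(a')=\omega_kZ_k$. Consequently,
\begin{equation}\label{disjuntos}
v\in\M,\quad va=a'v\quad\Longrightarrow\quad v\in V_\omega=0 .
\end{equation}

\medskip
\noindent\emph{Step 3: the endpoint.} The element
$$
T=p_1T_0a+p_2T_0^*a'
$$
is admissible. We claim that $u=x_T$ passes the test of Remark \ref{test}. Let $\sigma_n\in\Q$ be the product of $\chi$ and of the $X_k$ with $k\le n$ and $\omega_k=-1$. Conjugation by this symmetry exchanges $p_1$ and $p_2$, and in the limit it exchanges $a$ and $a'$. Thus $\sigma_nT\sigma_n\to T^*$ in norm, and
$$
\sigma_nu\sigma_n=x_{\sigma_nT\sigma_n}\to x_{T^*}=u^*.
$$
Therefore $\re(iu\sigma_n)\to0$, which gives (a).

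Suppose that (b) fails. The elements $a$ and $a'$ commute with $M_3\otimes\mathcal C$, so continuous functions from $I$ to $M_3\otimes\mathcal C$ can be evaluated at them. By (\ref{ye}),
$$
h_T=p_1h(a)+p_2h_{T_0^*a'} .
$$
By (\ref{dual}), this is unitarily equivalent in $\M$ to $H=p_1h(a)-p_2h(a')$. Lemma \ref{rigido} then provides $v\in U_\M$ with $vHv^*=-H$.

By the choice of $I$, the spectral projections of $H$ and of $-H$ for the set $\mu_1(I)$ are, respectively,
$$
P=p_1P_1^+(a)+p_2P_1^-(a'),\qquad P'=p_1P_1^-(a)+p_2P_1^+(a').
$$
Let $\hat a=p_1a+p_2a'$, which commutes with $P$ and $P'$. Let $\phi$ be equal to $\mu_1^{-1}$ on $\mu_1(I)$ and to zero elsewhere. Then $\phi(H)=\hat aP$ and $\phi(-H)=\hat aP'$. It follows that $v_0=vP=P'v$ is a partial isometry from $P$ to $P'$ which commutes with $\hat a$.

Both $p_2v_0p_1$ and $p_2v_0^*p_1$ intertwine $a$ with $a'$, so they vanish by (\ref{disjuntos}). Hence $v_0$ commutes with $p_1$, and the projections $p_1P$ and $p_1P'$ are equivalent. Their traces are $m_1^+/2$ and $m_1^-/2$, which are different. This contradiction proves (b), and the theorem.
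\end{proof}

\end{document}
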